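# NON-HOLOMORPHIC TERMS IN N=2 SUSY EFFECTIVE ACTIONS FOR ALL WINDING NUMBERS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We compute the contribution of instantons of arbitrary winding number $k$ to the effective Lagrangian of the $N=2$ $SU(2)$ theory with $N_F\le4$ hypermultiplets in a constant abelian field. The result holds at leading order in the coupling and is exact in the field strength. The anti-self-dual part of the field acts on the instanton moduli as an $\Omega$-deformation, and all the couplings $F_+^2F_-^{2j}$ are generated by Nekrasov's free energy at $\epsilon_1=\epsilon_2$. The collective coordinate integral converges for magnetic fields below $M_W^2/(k+1)$. The first of these couplings gives the non-holomorphic function $K(\Psi,\bar\Psi)$ for every $k$. It corrects the known two-instanton value by a factor of four and rules out the modular invariant Ansatz proposed for $K$. The second shows that the non-renormalisation theorem for $N_F=4$ does not extend to six derivatives.

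## 1 Introduction

Seiberg and Witten determined the two-derivative Wilsonian action of $N=2$ supersymmetric Yang–Mills theory (SYM) and of its extension by hypermultiplets (SQCD) [1]. Nekrasov later derived its instanton expansion for every winding number [2]. Much less is known about the terms with more derivatives, which are not holomorphic.

The first such term is the superspace integral of a real function $K(\Psi,\bar\Psi)$ [3]. Its one-loop part was found in [4] and its one-instanton part by Yung [5]. Matone proposed an exact modular invariant expression for it [6]. Bellisai, Fucito, Matone and Travaglini [7] extended the proposal to SQCD and computed the $k=2$ contribution, but left the validity of the proposal open. Dorey et al. [8] wrote the $k$-instanton term as an integral over the ADHM moduli and evaluated it for $k=1$. Both groups confirmed the non-renormalisation theorem of Dine and Seiberg for $N_F=4$ [9].

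Higher powers of the field strength make up the Euler–Heisenberg Lagrangian. They have been studied at one and two loops [10] and in the one-instanton sector [5,11]. We know of no evaluation of $K$ beyond $k=2$, nor of the higher terms beyond $k=1$.

In this paper we evaluate all of them. Let $p$ and $n$ be the self-dual and anti-self-dual parts of a constant abelian field, and let $v$ be the complex $W$ mass. For $g\to0$ at fixed $p/|v|^2$ and $n/|v|^2$, the instanton part of the Euclidean effective Lagrangian is

$$
{\cal L}_{\rm inst}=\frac{p^2}{4\pi^2}\,\partial_v^2\,{\cal G}(v,\epsilon),\qquad
{\cal G}=\epsilon^2\ln Z\big|_{\epsilon_1=\epsilon_2=\epsilon},\qquad
\epsilon=\frac{2n}{\bar v},
\tag{1.1}
$$

where $Z$ is Nekrasov's instanton partition function. The formula holds at each winding number $k$ in the strip

$$
2\,|{\rm Re}\,n|<\frac{|v|^2}{k+1}.
\tag{1.2}
$$

Several ingredients come from earlier work. The dipole coupling of an instanton to an external field is due to Callan, Dashen and Gross [12]. The instanton action was written as an equivariantly exact form in [13,14], and its $\Omega$-deformation is given in [2,15]. Closest in spirit is [16], where $\epsilon_1+\epsilon_2$ is realised in string theory by the field strength of an additional, closed-string vector multiplet.

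Here the deformation is produced by the photon of the gauge theory itself, in flat space. It does not confine the instantons to a finite region, so the localisation formula does not apply directly. Most of our work goes into controlling large and widely separated instantons.

As in [5,7,8], we keep the leading semiclassical term in sectors without antiinstantons. As in [2,14], point-like instantons are regulated by resolving the moduli space.

The paper is organised as follows. Section 2 fixes the notation and recalls the results we use. Section 3 derives (1.1) and (1.2). Section 4 extracts $K$, compares it with the $k=2$ computation and with the Ansatz of [6,7], and treats $N_F=4$.

## 2 A Review of the Instanton Calculus

We normalise the Lagrangian as $F^a_{\mu\nu}F^a_{\mu\nu}/4g^2+\cdots$, so the powers of $g$ that accompany $\Lambda$ in [7] are absent. The background is

$$F_{\mu\nu}=f_{\mu\nu}\,s,\qquad s=\sigma_3/2,\qquad f_{12}=p+n,\qquad f_{34}=p-n.$$

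The modulus $a$ of [7] is related to $v$ by $v=\sqrt2\,a$, and the quarks have masses $m_f\pm v/2$. The instanton factor is $q=\Lambda^{4-N_F}$, with $\Lambda$ the Pauli–Villars scale. For $N_F=4$, $q$ is the exponential of the bare coupling.

The ADHM data $z=(B_1,B_2,I,J)$ are complex matrices of sizes $k\times k$, $k\times k$, $k\times2$ and $2\times k$. They obey

$$
[B_1,B_2]+IJ=0,\qquad
[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=\zeta .
\tag{2.1}
$$

For $\zeta>0$ the quotient by $U(k)$ is a smooth manifold ${\cal M}_k=\mathbb C^2\times\widehat{\cal M}_k$, where $\mathbb C^2$ describes the centre. We write $w=(I,J)$ and use the flat metric $(z,z')={\rm Re\,tr}\,z^\dagger z'$. A single instanton of size $\rho$ has $|w|^2=2\rho^2$ at $\zeta=0$.

A hermitian matrix $\gamma$ acts by $\delta_\gamma z=i([\gamma,B_1],[\gamma,B_2],\gamma I,-J\gamma)$. The natural $U(k)$ connection ${\cal A}$, whose curvature we call ${\cal F}$, is given by

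$$
{\cal A}=L^{-1}\Theta,\qquad
{\rm tr}\,\gamma L\gamma=|\delta_\gamma z|^2,\qquad
{\rm tr}\,\gamma\Theta=(\delta_\gamma z,dz).
\tag{2.2}
$$

We need two commuting isometries. The colour rotation $V$ acts by $\delta I=-iIs$, $\delta J=isJ$. The anti-self-dual space-time rotation $R$ acts by $\delta z=iz$. The horizontal part of $V$ is $V+\delta_\chi z$, where $\chi=-{\cal A}(V)$ is the matrix that minimises its norm.

It helps to picture these data as a network. Diagonalise $\chi$ and draw $k$ inner nodes at heights $\chi_i$ and two outer nodes at heights $\pm\frac12$. Each matrix element $z_e$ is an arrow from its column to its row. Let $h_e$ be the height it gains, and let it carry a current $|z_e|^2$. The second constraint in (2.1) says that each inner node absorbs a net current $\zeta$. In the metric of ${\cal M}_k$,

$$
|V|^2=\sum_e h_e^2|z_e|^2,\qquad
\langle V,R\rangle=\sum_e h_e|z_e|^2=P+\zeta\,{\rm tr}\chi,
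\tag{2.3}
$$

where $P={\rm tr}\,s(JJ^\dagger-I^\dagger I)$.

The gaugino collective coordinates can be identified with one-forms on ${\cal M}_k$. Set $\lambda=\langle V,\cdot\,\rangle$. The Higgs and Yukawa actions, and the integral over the quark zero modes, are then [13,14,17]

$$
S=\frac{4\pi^2}{g^2}\,\bar v\,\big(v|V|^2+d\lambda\big),\qquad
{\cal E}=\prod_f\det\big(m_f+v\chi-{\cal F}\big).
\tag{2.4}
$$

Four fermionic modes $\theta$ are not lifted by $S$. They enter through the replacement of $v$ by the chiral superfield, whose $\theta^2$ component contains $p$. Integrating over them gives the vertex [8,17]

$$
{\cal L}_k=\frac{p^2}{4\pi^2}\,q^k\,\partial_v^2\widehat Z_k,\qquad
\widehat Z_k=(2\pi)^{2-4k}\int_{\widehat{\cal M}_k}e^{-S}\,{\cal E}.
\tag{2.5}
$$

The prefactor is independent of $k$ and is fixed by the prepotential. In this normalisation the classical term is $-\frac14v^2\ln q$, and in SYM $\widehat Z_1=-2/v^2$. Acting with $-q\partial_q$ gives $u=a^2/2+\Lambda^4/a^2+\cdots$, as it should.

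Nekrasov's function $Z=\sum_kq^kZ_k$ is the sum of the equivariant integrals of ${\cal E}$ over the full spaces ${\cal M}_k$. Here $B_1$ and $B_2$ have weights $\epsilon_1$ and $\epsilon_2$, while $I$ and $J$ have weight $(\epsilon_1+\epsilon_2)/2$. It is a sum over pairs of Young diagrams [2]:

$$
Z=\sum_{Y_1,Y_2}\ \prod_{\alpha=1}^2\prod_{(i,j)\in Y_\alpha}
\frac{q\prod_f\big(m_f+vs_\alpha-(i-\frac12)\epsilon_1-(j-\frac12)\epsilon_2\big)}
{\prod_\beta e_{\alpha\beta}\,(\epsilon_1+\epsilon_2-e_{\alpha\beta})},
\tag{2.6}
$$

$$
e_{\alpha\beta}=v(s_\beta-s_\alpha)-(Y^T_{\beta,j}-i)\,\epsilon_1+(Y_{\alpha,i}-j+1)\,\epsilon_2,\qquad s_{1,2}=\pm\tfrac12 .
$$

Each $Z_k$ is regular at $\epsilon_1=\epsilon_2$, although single terms of the sum are not.

Up to terms independent of $a$, the part of $\epsilon_1\epsilon_2\ln Z$ quadratic in the $\epsilon_i$ is the instanton part of

$$
\frac{\epsilon_1\epsilon_2}{2}\ln\frac{du}{da}+\frac{\epsilon_1^2+\epsilon_2^2}{24}\ln\Delta .
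\tag{2.7}
$$

Here $\Delta=\prod_i(u-u_i)$ runs over the singularities of the $u$-plane, with multiplicity. This formula was obtained on physical grounds in [18]. It was proved from (2.6) for $N_F=0,1$ in [19] and checked in the instanton expansion for $N_F=4$ in [20]. We use it only to write $K$ in closed form; (1.1) does not depend on it.

## 3 The Effective Lagrangian in a Constant Field

### 3.1 The Instanton Action

Far from a $k$-instanton the abelian gauge field is that of a dipole, $A^3_\mu\simeq2P^c\bar\eta^c_{\mu\nu}x_\nu/x^4$ [8]. The triplet $P^c$ is bilinear in $w$, and its third component is the quantity $P$ of (2.3). Since $\Box\,x^{-2}=-4\pi^2\delta^4(x)$, this is the field generated by the coupling [12]

$$
\delta S=\frac{2\pi^2}{g^2}\,P^c\,\bar\eta^c_{\mu\nu}f_{\mu\nu}=\frac{8\pi^2}{g^2}\,nP .
\tag{3.1}
$$

The Higgs action restricts the integral to $|w|^2\sim g^2/|v|^2$. Thus $\delta S$ is of order $n/|v|^2$ and must be kept to all orders. In terms of Green functions, its $j$-th power represents $j$ insertions of the classical field strength. The case $j=2$ is the one studied in [7].

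The instanton solves the Yang–Mills equations, so the term linear in $f$ is just the surface term (3.1). Terms of higher order in $f$, and mixed terms in $f$ and $v$, carry extra powers of $f|w|^2$ or $|v|^2|w|^2$. These are $O(g^2)$ up to logarithms, as are the loop corrections. The only other dependence on $f$ that survives is the one that saturates the modes $\theta$. Therefore (2.5) remains valid at leading order, with $S$ replaced by $S+\delta S$.

Now define

$$
D=d+\iota_\xi,\qquad \xi=vV+\epsilon R,\qquad \epsilon=2n/\bar v .
$$

On invariant forms $D^2=0$. At $\zeta=0$ we have $\langle V,R\rangle=P$, and ${\cal A}(R)=\zeta L^{-1}\mathbb 1$ vanishes. The complete action and the quark factor can therefore be written as

$$
S=\frac{4\pi^2}{g^2}\,\bar v\,D\lambda,\qquad
{\cal E}=\prod_f\det\big(m_f-{\cal F}-{\cal A}(\xi)\big).
\tag{3.2}
$$

Both are $D$-closed. For $\zeta>0$ we take (3.2) as the regulated integrand. From now on we absorb $4\pi^2/g^2$ by rescaling $z$ and $\zeta$.

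It remains to show that, for every $\zeta>0$ and in the strip (1.2), the integral $\widehat Z_k$ converges absolutely and

$$
\sum_{k\ge1}q^k\widehat Z_k=\epsilon^2\ln Z\big|_{\epsilon_1=\epsilon_2=\epsilon}.
\tag{3.3}
$$

The right-hand side does not depend on $\zeta$, so the regulator can then be removed.

### 3.2 Large Instantons

We need three inequalities. The first bounds $L$ from below. Take any hermitian $\gamma$, use its eigenvalues as heights, and put both outer nodes at height zero. Between zero and the eigenvalue of largest modulus there is an empty interval of length at least $\|\gamma\|/k$. The nodes beyond it absorb a current of at least $\zeta$, which must cross the interval. Hence

$$
{\rm tr}\,\gamma L\gamma\ \ge\ \zeta\,\|\gamma\|^2/k^2 .
\tag{3.4}
$$

The second compares the dipole term with the Higgs action. The eigenvalues of $\chi$ lie in $[-\frac12,\frac12]$, since moving them into this interval cannot increase any $|h_e|$ and the minimiser is unique. They cut the interval into at most $k+1$ pieces of lengths $l_j$, with $\sum l_j^2\ge1/(k+1)$.

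The net upward current through a piece is $P+\zeta(k_>-k/2)$, where $k_>$ counts the inner nodes above it. Its modulus is at least $|P|-k\zeta/2$. Also, $h_e^2$ is at least the sum of $l_j^2$ over the pieces that the arrow crosses. Thus $|V|^2\ge(|P|-k\zeta/2)/(k+1)$, and (2.3) gives

$$
|\langle V,R\rangle|\le(k+1)\,|V|^2+k\zeta .
\tag{3.5}
$$

The constant $k+1$ is optimal. Set $B_2=0$ and let a single chain of $k+1$ arrows run from one outer node to the other through all the inner nodes. This solves (2.1) for arbitrarily large current. Equally spaced heights saturate (3.5) up to $O(\zeta)$, and reversing the chain reverses the sign of $P$.

For the third inequality we put the data in block form. Write $B_1=X_1+iX_2$, $B_2=X_3+iX_4$ and $\ell^2=|w|^2+\zeta$. The constraints make one duality component of $[X_\mu,X_\nu]$ of order $\ell^2$. The other has the same norm, because $\varepsilon^{\mu\nu\rho\sigma}{\rm tr}\,X_\mu X_\nu X_\rho X_\sigma=0$.

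Group the eigenvalues of $X_1$ into sets separated by gaps larger than $\ell$. The elements of the other $X_\mu$ between different sets are then $O(\ell)$. Repeating this inside each set with $X_2$, $X_3$ and $X_4$, we find a basis in which every $X_\mu$ is diagonal up to $O(\ell)$.

The diagonal entries are $k$ points of $\mathbb R^4$. For any large $\kappa$ and some $j<k$, they fall into blocks of size $O(\ell\kappa^j)$ at mutual distances of at least $\ell\kappa^{j+1}$. We write

$$
X_\mu=\bigoplus_i\big(x_{i\mu}+\widehat X_{i\mu}\big)+b_\mu,
\tag{3.6}
$$

with $\widehat X_i$ traceless and $b$ off-diagonal. Set $x_{ij}=x_i-x_j$, $t_{ij}=1/|x_{ij}|$ and $\hat x_{ij}=t_{ij}x_{ij}$.

An off-diagonal $U(k)$ rotation $\gamma$ shifts $b_{ij}$ at leading order by a multiple of $x_{ij}\gamma_{ij}$. We can therefore impose $x_{ij}\cdot b_{ij}=0$, as was done for $k=2$ in [14]. This condition and the three off-diagonal constraints form one quaternionic equation,

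$$
b_{ij}=t_{ij}\,\hat x_{ij}^{-1}\,Q_{ij}(w,\widehat X,b),
\tag{3.7}
$$

with $Q$ quadratic. For large $\kappa$ it is a contraction. Hence $b_{ij}$ is $t_{ij}$ times a smooth function of $w,\widehat X,t,\hat x$.

We claim that, with $C$ depending only on $k$,

$$
|w|^2\le C\,\big(|V|^2+\zeta\big).
\tag{3.8}
$$

If not, by homogeneity there is a sequence with $|w|=1$ and $|V|^2+\zeta\to0$. Along a subsequence the blocks can be chosen to stay bounded while their distances diverge. By (3.7) $b\to0$, so the blocks converge to solutions of (2.1) with $\zeta=0$.

Since $\chi$ is bounded and $[\chi,X_\mu]\to0$, the matrix $\chi$ becomes block diagonal. In the limit it commutes with $\widehat X$ and obeys $\chi I=Is$, $J\chi=sJ$. Its eigenspaces with eigenvalues $\pm\frac12$ then carry $U(1)$ ADHM data with $\zeta=0$. Such data have $w=0$ [21], which contradicts $|w|=1$.

Finally, (3.5) bounds the scalar part $S_0$ of the action:

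$$
{\rm Re}\,S_0\ \ge\ |v|^2\Big(1-(k+1)\,\big|{\rm Re}\,(\epsilon/v)\big|\Big)|V|^2-{\rm const}.
\tag{3.9}
$$

By (3.8), $e^{-S_0}$ decays as a Gaussian in $w$ throughout the strip (1.2). Outside the closed strip, the chains make ${\rm Re}\,S_0$ unbounded below.

### 3.3 Separated Instantons

The action does not damp the distances between the blocks. We now show that the integrand is a smooth form in $w,\widehat X,t_{ij},\hat x_{ij}$, up to and including $t_{ij}=0$.

The diagonal constraints are those of the separate blocks, up to terms quadratic in $b$. Take $\kappa$ to be a large power of $2+\ell^2/\zeta$. Then (3.4) lets us solve them by the implicit function theorem, with the spaces $\widehat{\cal M}_{k_i}$ of the blocks as parameters. All the bounds below grow at most as powers of $\ell$, which the Gaussian makes harmless.

Let $T$ be the operator that multiplies the block $ij$ of a matrix by $t_{ij}$ and leaves the diagonal blocks unchanged. In $\delta_{T\gamma}z$ the positions appear only through $t_{ij}x_{ij}=\hat x_{ij}$, so this vector is smooth. Therefore $TLT$ is smooth. At $t=0$ it equals the operators $L$ of the blocks on the diagonal and the identity off the diagonal, so its inverse is smooth too.

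In $T\Theta$ the differentials of the positions occur only as $t_{ij}b_{ij}\cdot dx_{ij}$. By (3.7) this is a smooth multiple of

$$t_{ij}^2\,dx_{ij}=t_{ij}\,d\hat x_{ij}-\hat x_{ij}\,dt_{ij}.$$

It follows that ${\cal A}=T(TLT)^{-1}T\Theta$ is smooth. For $\lambda$ and for $\eta=\langle R,\cdot\,\rangle$ we find

$$
\begin{aligned}
\lambda&=(V,dz)-{\rm tr}\,\Theta(V){\cal A}=\text{smooth},\\
\eta&=(iz,dz)-\zeta\,{\rm tr}{\cal A}=\sum_ik_i\,\eta_0(x_i)+\text{smooth},
\end{aligned}
\tag{3.10}
$$

where $\eta_0$ is the one-form dual to $R$ on flat $\mathbb C^2$. The vector $\xi$ acts smoothly on our variables, so $e^{-S}{\cal E}$ is smooth.

Suppose now that the blocks are divided into groups, with $t_{ij}=0$ between different groups. Then $b$ and ${\cal A}$ vanish between the groups and $\lambda$ is additive. Thus $e^{-S}{\cal E}$ is the product of the integrands of the groups.

To integrate over the positions we use Hepp's sectors [22]. Join the $x_i$ by a shortest spanning tree, with edges of lengths $r_1\le r_2\le\cdots$, and set $r_0=1\le r_1$. Each $|x_{ij}|$ lies between the longest edge on the path from $i$ to $j$ and $k$ times that edge. Hence $t_{ij}$ and $\hat x_{ij}$ are smooth functions of the directions of the edges and of the ratios $\varrho_j=r_{j-1}/r_j\in[0,1]$.

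At fixed $w$, each of the finitely many sectors is thus a bounded region on which the integrand is smooth. Therefore $\widehat Z_k$ converges absolutely in the strip (1.2) and is analytic in $\epsilon$ there.

### 3.4 Localisation

By analyticity it is enough to derive (3.3) for $0<|\epsilon/v|<1/(4k+4)$. For $r_*\ge1$ consider

$$
W(r_*)=(2\pi)^{-4k}\int_{{\cal M}_k}{\cal E}\,
\exp\Big[-D\big(\bar v\,\lambda+\bar\epsilon\,\eta/r_*^2\big)\Big].
\tag{3.11}
$$

By (3.5), the real part of the scalar term in the exponent is at least

$$
\tfrac12|v|^2|V|^2+|\epsilon|^2|R|^2/r_*^2-{\rm const}.
$$

By (3.4), $|R|^2\ge|z|^2-{\rm const}$, and all the forms grow at most polynomially. The integrand is therefore Gaussian in every direction. Its derivative with respect to $r_*$ is $D$-exact, so $W$ does not depend on $r_*$.

At $r_*=1$ the one-form in (3.11) is dual to $\bar\xi$. The localisation formula [23] then gives $W=Z_k$ at $\epsilon_1=\epsilon_2=\epsilon$.

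We now let $r_*\to\infty$. In a given sector suppose that $r_m\le r_*\le r_{m+1}$, where the upper bound is absent if $r_m$ is the longest edge. Redefine $\varrho_{m+1}=r_m/r_*$, and let $x_0$ be the centre. By (3.10) the integrand is smooth in $\varrho_1,\dots,\varrho_{m+1}$ and in the angular and internal variables. It is also smooth, with Gaussian decay, in $x_0/r_*$ and in $r_j/r_*$ for $j>m$. In these variables $r_*$ enters only through the constraint

$$
\varrho_1\varrho_2\cdots\varrho_{m+1}=1/r_* .
$$

On this hypersurface a top form is a sum of $m+1$ terms with bounded coefficients, each containing all but one of the $d\varrho_j$. The region where two of the $\varrho_j$ are smaller than $\delta_0$ therefore contributes $O(\delta_0)$, uniformly in $r_*$. So in the limit exactly one ratio tends to zero. The instantons form groups of finite size, at mutual distances of order $r_*$.

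On these configurations $e^{-S}{\cal E}$ factorises, and the smooth part of $\eta/r_*^2$ tends to zero. What is left of the regulator depends only on the centres of the groups. A group of charge $k'$ gives the factor

$$
(2\pi)^{-2}\int_{\mathbb C^2}\exp\big(-k'\bar\epsilon\,D\eta_0/r_*^2\big)=\frac1{\epsilon^2}.
$$

Summing over the unordered groupings, we obtain

$$
Z_k=\sum_{j\ge1}\frac1{j!}\sum_{k_1+\cdots+k_j=k}\ \prod_{i=1}^j\frac{\widehat Z_{k_i}}{\epsilon^2}.
\tag{3.12}
$$

This is (3.3). Together with (2.5), it gives (1.1).

## 4 Non-perturbative Contributions to the Higher-Derivative Terms

For SYM the first two terms of (2.6) give

$$
{\cal G}=-\frac{2q}{v^2-4\epsilon^2}
-\frac{5q^2\,(v^2+6\epsilon^2)}{(v^2-4\epsilon^2)^2(v^2-9\epsilon^2)^2}+O(q^3).
\tag{4.1}
$$

The first poles lie at $v=\pm2\epsilon$ and $v=\pm3\epsilon$, on the edges of the corresponding strips (1.2).

For parallel electric and magnetic fields in Minkowski space, $2\,{\rm Re}\,n$ is the magnetic field. The $k$-instanton term is thus defined for any electric field and for magnetic fields below $M_W^2/(k+1)$. Beyond that value the dipole energy makes the instanton grow.

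The strip shrinks as $k$ increases, but the Taylor coefficients in ${\cal G}=\sum_j\epsilon^{2j}{\cal G}^{(j)}$ are defined for all $k$. The function ${\cal G}^{(j)}$ gives the coupling $F_+^2F_-^{2j}$.

### 4.1 The Function $K$ for All $k$

In the conventions of [7], $K$ contributes $4p^2n^2K_{aa\bar a\bar a}$ to the Euclidean Lagrangian. The Minkowski function of [8] has the opposite sign. Comparison with (1.1) gives

$$K_{aa\bar a\bar a}=\frac{\partial_a^2{\cal G}^{(1)}}{16\pi^2\bar a^2}.$$

We integrate this, use (2.7), and add the antiinstantons. Up to terms that drop out of $K_{aa\bar a\bar a}$,

$$
K_{\rm inst}=-\frac{\ln\bar a}{16\pi^2}
\left[\frac12\ln\frac{du}{da}+\frac1{12}\ln\Delta\right]_{\rm inst}+{\rm h.c.}
\tag{4.2}
$$

This holds for all $N_F\le4$ and all masses. The same combination of $du/da$ and $\Delta$ determines the Euler anomaly at superconformal points [24].

For SYM, set $y=\Lambda^4/a^4$. Then $\Delta=u^2-4\Lambda^4$ and

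$$u=\frac{a^2}2\Big(1+2y+\frac52y^2+9y^3+\frac{1469}{32}y^4+\cdots\Big).$$

We find

$$
K_{\rm inst}=\frac{\ln\bar a}{8\pi^2}\Big(y+5y^2+34y^3+\frac{8399}{32}y^4+\cdots\Big)+{\rm h.c.}
\tag{4.3}
$$

The first term agrees with [5,7,8]. The first two also follow directly from (4.1).

### 4.2 The $k=2$ Computation

For massless flavours write the two-instanton term as $K_2\,\pi^{-2}(\Lambda/a)^{8-2N_F}\ln\bar a$. Inserting the Seiberg–Witten data in (4.2) gives the fourth column below.

| $N_F$ | $u-a^2/2$ | $\Delta$ | $K_2$ | $K_2$ in [7] |
|---|---|---|---|---|
| 0 | $\Lambda^4/a^2+5\Lambda^8/4a^6+\cdots$ | $u^2-4\Lambda^4$ | $5/8$ | $5/32$ |
| 1 | $-3\Lambda^6/8a^4+\cdots$ | $u^3+27\Lambda^6/16$ | $-27/2^8$ | $-27/2^{10}$ |
| 2 | $\Lambda^4/16a^2+\cdots$ | $(u^2-\Lambda^4/4)^2$ | $3/2^8$ | $3/2^{10}$ |
| 3 | $\Lambda^2/32+\cdots$ | $u^4(u-\Lambda^2/16)$ | $-1/2^{10}$ | $-1/2^{12}$ |

The four results of the explicit integration are reproduced up to a common factor of four. This factor can be traced in section 4.2 of [7]. The long-distance field strength is first written there as $2x^{-6}\sum_iv_i\bar x\sigma_{\mu\nu}x\bar v_i$, and the prefactor 2 is lost in the next line. The field is inserted twice.

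Accordingly, the insertion used in [7] is $\frac{\pi^4}2P^cP^c$ for $k=1$ but $\frac{\pi^4}8P^cP^c$ for $k=2$, although its coefficient cannot depend on $k$. With the factor restored the agreement is exact. Since [7] integrates over the unresolved moduli space, this also tests the regulator.

The explicit measure of [7] also tests (1.1) beyond second order in $n$. It uses variables $0\le\Omega\le1$, $-1\le c\le1$ and $H\ge1+2\Omega$, with weight

$$
{\cal W}=\frac{\Omega^6c^2}{H^3}\left[\Big(1+\frac{c^2}H\Big)^2+\frac{(1-\Omega^2)\,c^2(1-c^2)}{H^2}\right].
$$

In units of the overall size, the Higgs action is $h=1-\Omega^2c^2/H$ and the dipole has length $\hat P=\sqrt{1-\Omega^2(1-c^2)}$. Let $\psi$ be the angle between the dipole and the field, and set $\delta=\epsilon/v$. After integrating over the size, $v^6\widehat Z_2$ in SYM is proportional to

$$
{\cal I}(\delta)=\int d\Omega\,dc\,dH\ {\cal W}\int_{-1}^1\frac{d\cos\psi}{2}\,
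\big(h+2\delta\hat P\cos\psi\big)^{-6}.
\tag{4.4}
$$

The coefficient of $\delta^2$ is $28\int{\cal W}\hat P^2h^{-8}$. This integral was found in [7] to be $1/42$, so the coefficient is $2/3$. With this single input, (4.1) predicts

$$
{\cal I}(\delta)=\frac1{48}\,\frac{1+6\delta^2}{(1-4\delta^2)^2(1-9\delta^2)^2}
\ \simeq\ \frac{9}{320\,(1-3\delta)^2}\qquad(\delta\to\tfrac13).
\tag{4.5}
$$

The pole can be computed directly from (4.4). It comes from the two corners

$$\Omega=1-\alpha_1,\qquad |c|=1-\alpha_2,\qquad H=1+2\Omega+\alpha_3,\qquad\cos\psi=-1+\alpha_4,$$

with all $\alpha_i$ small. There ${\cal W}=16/243$, and

$$
h+2\delta\hat P\cos\psi\simeq\tfrac23(1-3\delta)+\tfrac49\alpha_1+\tfrac43\alpha_2+\tfrac19\alpha_3+\tfrac23\alpha_4 .
$$

Integrating over $\alpha_i>0$ gives

$$\frac{16}{243}\cdot\frac{729}{32}\cdot\frac1{120}\cdot\frac9{4(1-3\delta)^2}=\frac9{320\,(1-3\delta)^2},$$

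in agreement with (4.5).

### 4.3 The Modular Invariant Ansatz

For SYM the proposal of [6,7] is

$$
K\propto({\rm Im}\,\tau)^2\,|u^2-4\Lambda^4|\,|\partial_ua|^4,
$$

with a non-zero coefficient fixed by the one-loop term. To isolate the sectors without antiinstantons we drop all powers of $\bar y$. We have ${\rm Im}\,\tau\propto\ln|a/\Lambda|+O(1)$ and

$$
(u^2-4\Lambda^4)^{1/2}(\partial_ua)^2=\tfrac12\big(1-2y-\tfrac{21}2y^2+\cdots\big).
$$

At weak coupling the instanton part of the Ansatz therefore behaves as

$$
K_{\bar a\bar a}\propto\frac{\ln|a/\Lambda|}{\bar a^2}\Big(y+\frac{21}4y^2+\cdots\Big).
\tag{4.6}
$$

Equation (4.3) gives instead $K_{\bar a\bar a}\propto(y+5y^2+\cdots)/\bar a^2$.

The two disagree in two ways. First, (4.6) is larger by a factor $\ln|a/\Lambda|\sim1/g^2$. Loop corrections around the instanton cannot supply this factor, because they are suppressed by the running coupling at the scale $|a|$. Second, the ratio of the $k=2$ and $k=1$ terms is $21/4$ rather than $5$, and no change of the overall normalisation affects it. The Ansatz is thus excluded.

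### 4.4 The $N_F=4$ Case

For four massless flavours, dimensional analysis gives ${\cal G}^{(j)}\propto v^{2-2j}$. Thus ${\cal G}^{(1)}$ is a constant and drops out of (1.1). This is the instanton part of the theorem of [9], already confirmed in [7,8].

The next coefficient does not drop out. Put $q=\vartheta_2^4(\tau)/\vartheta_3^4(\tau)$. The expansion of (2.6) found in [25] gives, at $\epsilon_1=\epsilon_2$,

$${\cal G}^{(2)}=\frac{E_2(\tau)-1}{8v^2},$$

where $E_2=1-24e^{2\pi i\tau}-\cdots$ is the Eisenstein series. Hence

$$
{\cal L}_{\rm inst}\supset\frac{3}{\pi^2}\,\frac{p^2n^4}{|v|^8}\,\big(E_2(\tau)-1\big)
=-\frac{9q^2}{32\pi^2}\,\frac{p^2n^4}{|v|^8}+O(q^3).
\tag{4.7}
$$

The six-derivative term is corrected from $k=2$ onwards. This differs from the $N=4$ theory, where the couplings $F_+^2F_-^{2j}$ are absent from the one-instanton action [11].

We close with two remarks. First, (1.1) also holds for $SU(N)$ when the scalar and the field strength point along the same real diagonal matrix $s$ with distinct entries. The network then has $N$ outer nodes, and the derivations of (3.4) and (3.8) are unchanged. Equation (3.8) replaces (3.5) with a non-optimal constant, so the formula is obtained for sufficiently small $n$ at each $k$.

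Second, our method gives neither the loop corrections around the instantons nor the mixed instanton–antiinstanton terms. The exact function $K$ therefore remains unknown. Any proposal for it must reduce to (4.2) at weak coupling.
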